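\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,hyperref}
\usepackage[all]{xy}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\GSO}{\mathrm{GSO}}
\newcommand{\PGSO}{\mathrm{PGSO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\U}{\mathrm{U}}
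\newcommand{\GU}{\mathrm{GU}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\spin}{\mathrm{spin}}
\newcommand{\tr}{\operatorname{tr}}

\title{A Short Proof of the Local Langlands Conjecture for $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of the theorem of Gan and Savin establishing the local Langlands correspondence for $G_2$ over a $p$-adic field. The main step is a local proof, by two see-saws and triality, that a tempered representation of $\PGSp_6$ is a theta lift from $G_2$ exactly when its spin parameter contains the trivial representation.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $F$ be a finite extension of $\Q_p$ with Weil group $W_F$, and put $WD_F=W_F\times\SL_2(\C)$. For a split reductive group $G$ over $F$, write $\Irr(G)$ for the set of irreducible smooth representations of $G(F)$ and $\Phi(G)$ for the set of conjugacy classes of L-parameters $WD_F\to G^\vee$. The local Langlands conjecture (LLC) asks for a natural map $\Irr(G)\to\Phi(G)$ and a description of its fibers. It is known for $\GL_n$ \cite{HT,He} and for the symplectic and special orthogonal groups \cite{A}.

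Gan and Savin \cite{GS} deduced the case of $G_2$ from these cases, using the exceptional theta correspondences they had studied in \cite{GS1}. Their construction of the map and of its fibers passes through five global arguments. We start from the same point and need only one, in which $G_2$ does not appear.

\subsection{\bf The main result}
Let $D$ be the division algebra of invariant $1/3$ over $F$. By \cite{GS1}, each $\pi\in\Irr(G_2)$ has either a nonzero theta lift $\theta_D(\pi)$ to $\PD^\times$ or a nonzero theta lift $\theta(\pi)$ to $\PGSp_6$, and never both. We write accordingly
\[ \Irr(G_2)=\Irr^\spadesuit(G_2)\sqcup\Irr^\heartsuit(G_2). \]
On the dual side there are embeddings
\[ \SL_3(\C)\xrightarrow{\ \iota'\ }G_2(\C)\xrightarrow{\ \iota\ }\Spin_7(\C), \]
and $\Spin_7(\C)$ has representations $\std$ and $\spin$ of dimensions $7$ and $8$. For $\phi\in\Phi(G_2)$, put
\[ \phi^\flat=\std\circ\iota\circ\phi,\qquad S_\phi=\pi_0(Z_{G_2(\C)}(\phi)). \]
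For $\sigma\in\Irr(\PGSp_6)$, let $\phi^\flat_\sigma$ be the $7$-dimensional L-parameter of its restriction to $\Sp_6$. If $\sigma$ is tempered and its classical theta lift $\vartheta(\sigma)$ to $\PGSO_8$ is nonzero, then triality produces from $\vartheta(\sigma)$ a representation $\spin_*(\sigma)$ of $\GL_8$ (see \S\ref{SS:spin}). We denote its L-parameter by $\phi^\#_\sigma$.

\begin{mainthm}[Gan--Savin]
There is a natural finite-to-one surjection $\LL:\Irr(G_2)\to\Phi(G_2)$ with the following properties.
\begin{itemize}
\item[(i)] The discrete series are exactly the $\pi$ for which $\LL(\pi)$ factors through no proper Levi subgroup.

\item[(ii)] The tempered representations are exactly the $\pi$ for which $\LL(\pi)(W_F)$ is bounded. If $\pi\subset\Ind_P^{G_2}\tau$, with $\tau$ a unitary discrete series of the Levi factor of $P$, then $\LL(\pi)$ is the L-parameter of $\tau$, viewed in $G_2(\C)$.

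\item[(iii)] If $\pi$ is nontempered, with standard module $\Ind_P^{G_2}\tau$, then $\LL(\pi)$ is again the L-parameter of $\tau$, viewed in $G_2(\C)$.

\item[(iv)] {\rm (a)} For $\pi\in\Irr^\spadesuit(G_2)$, $\LL(\pi)$ is the composite of $\iota'$ with the L-parameter of $\theta_D(\pi)$.

\noindent {\rm (b)} For $\pi\in\Irr^\heartsuit(G_2)$, one has $\LL(\pi)^\flat=\phi^\flat_{\theta(\pi)}$.

\item[(v)] No other map satisfies {\rm (i)--(iv)}.

\item[(vi)] For a generic discrete series $\pi$, one has $\phi^\#_{\theta(\pi)}=\spin\circ\iota\circ\LL(\pi)$.

\item[(vii)] There is a natural injection $\LL^{-1}(\phi)\to\Irr(S_\phi)$. It is bijective, except possibly when $p=3$ and $\phi$ comes from a discrete parameter of $\PGL_3$. For tempered $\phi$, the fiber has exactly one generic member, and this is sent to the trivial character.

\item[(viii)] Let $k$ be a totally real field and $\Pi$ a regular algebraic, globally generic, cuspidal representation of $G_2$ over $k$ which is Steinberg at some finite place. Let $\rho_\Pi:\Gal(\overline k/k)\to\GL_7(\overline\Q_l)$ be a Galois representation matching the Satake parameters of $\Pi$ almost everywhere. Then $\rho_\Pi$ can be conjugated into $G_2(\overline\Q_l)$, uniquely up to $G_2(\overline\Q_l)$-conjugacy, and the L-parameter it defines at any finite place $v$ is $\LL(\Pi_v)$.
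\end{itemize}
\end{mainthm}

In \cite{GS}, the identities in (iv) and (vi) are displayed as commutative diagrams.

\subsection{\bf Construction of $\LL$ and its fibers}
The proof rests on two statements about $\PGSp_6$.

\begin{thmA}
A tempered $\sigma\in\Irr(\PGSp_6)$ is a theta lift from $G_2$ if and only if $\vartheta(\sigma)\neq0$ and $\phi^\#_\sigma$ contains the trivial representation.
\end{thmA}

\begin{thmB}
Let $\sigma$ be a discrete series of $\PGSp_6$ with $1\not\subset\phi^\flat_\sigma$. Then $\vartheta(\sigma)\ne0$, and there is an L-parameter $\tilde\phi:WD_F\to\Spin_7(\C)$ with
\[ \std\circ\tilde\phi=\phi^\flat_\sigma\quad\text{and}\quad\spin\circ\tilde\phi=\phi^\#_\sigma. \]
Moreover, $\phi^\#_{\sigma\otimes\chi}=\phi^\#_\sigma\otimes\chi$ for every quadratic character $\chi$.
\end{thmB}

Since $G_2(\C)$ is the stabilizer of a non-isotropic spinor, these theorems attach a $G_2(\C)$-valued parameter to a discrete series $\sigma=\theta(\pi)$. This defines $\LL$ in the essential case. Conversely, for such a parameter $\phi$, they show that exactly one theta lift from $G_2$ lies above each $\GSp_6$-orbit in the $\Sp_6$-packet of $\phi^\flat$. These orbits are indexed by $\Irr(S_\phi)$. Surjectivity, the uniqueness of the generic member and the parametrization of the fiber thus come out together.

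The proof of Theorem A is local. For each quaternion algebra $B$, a group of type $D_6$ containing $\PGSp_6$ has a small representation $R_B$ which is a theta lift of the trivial representation in two ways: from $\SL_1(B)\subset G_2$, and from the unitary group $\U_2(B)\subset\SO_8$. By the first description, the tempered quotients of the $R_B$ are the tempered lifts from $G_2$. By the second, they are the $\sigma$ for which $\vartheta(\sigma)$ has a $\GU_2(B)$-period. Triality turns this period into an $\SO_5$-period on $\SO_8$, and such periods detect a trivial summand in the L-parameter.

\subsection{\bf Prior work and comparison}
\begin{itemize}
\item The Main Theorem, the definition of $\LL$ by theta dichotomy, and the local lifting $\spin_*$ are due to Gan and Savin \cite{GS}. The use of triality for the spin lifting originates with Chenevier and Gan \cite{CG}. Generic supercuspidal representations had been treated earlier in \cite{SW,HKT}.

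\item Like \cite{GS}, we use \cite{GS1}, Arthur's classification, the classical theta correspondence, and the Galois representations attached to self-dual forms on $\GL_n$. We make no appeal to the following further inputs of \cite{GS}:
\begin{itemize}
\item the globalization of representations of $G_2$ with prescribed periods, and the isolation results in the unitary dual on which it depends;
\item the Galois representations of Kret--Shin \cite{KS}, and Chenevier's theorem \cite{C};
\item the Langlands--Shahidi spin factors, and the criterion of \cite{SW};
\item Xu's packets for $\PGSp_6$ \cite{Xu2}, and his multiplicity formula;
\item the global Siegel--Weil formula of \cite{GS2}, and Pollack's integral \cite{P}.
\end{itemize}
From \cite{GS2} we take only the $p$-adic computation in its \S4. The global exceptional theta lift is needed only for the global statement (viii).

\item The exceptional see-saw of \S\ref{S:A} is that of \cite{GS2}, where it is also remarked that $R_B$ is a classical theta lift. Transferring periods through see-saws is the method of \cite{GS1}. What we add is the second see-saw, its comparison with the first on the similitude group, and its combination with triality. The statement of Theorem A is recorded by Takanashi, in work that builds on \cite{GS} (see \cite[Prop.~3.58]{T1} and \cite[\S2]{T2}). Here it is proved first and the LLC is deduced from it.

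\item Theorem B is a case of a result in \cite[Appendix C]{GS}, proved there by means of \cite{KS}. We prove it directly on $\PGSO_8$. We borrow from \cite{KS} the device of controlling a Galois image by a regular unipotent element.

\item The exception for $p=3$ in (vii) is the one in \cite{GS}. Takanashi \cite{T2} has since removed it, and has proved the endoscopic character identities. We neither use nor reprove these results.
\end{itemize}

\section{\bf Theta Dichotomy and L-parameters}

We identify groups over $F$ with their $F$-points and write $\lambda$ for similitude characters. A quadratic character of $F^\times$, possibly trivial, is also viewed as a character of $W_F$ and, through $\lambda$, of $\PGSp_6$ and $\PGSO_8$. An L-parameter of a semisimple group is \emph{discrete} if its centralizer is finite, or equivalently if it factors through no proper Levi subgroup. For parameters valued in $\SO_7(\C)$ or $\SO_8(\C)$, this means a multiplicity-free sum of irreducible orthogonal representations.

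\subsection{\bf Classical groups}
By \cite{A}, an irreducible representation of $\Sp_6$ or of split $\SO_8$ has an L-parameter, which we regard as a representation of $WD_F$ of dimension $7$ or $8$. It is compatible with tempered parabolic induction and with Langlands quotients, and it is unchanged under conjugation by similitudes. It is discrete exactly for the discrete series. We also need the following properties of the packets of $\Sp_6$; see \cite{A,At1,Ka}, \cite[\S10]{GGP} and \cite[Prop.~6.27, 6.28]{Xu1}.

\begin{thm}\label{T:Sp}
Let $\varphi:WD_F\to\SO_7(\C)$ be discrete, with centralizer $A$. For $s\in A$, let $\alpha_s$ be the determinant of $\varphi$ on the $(-1)$-eigenspace of $s$. Fix a Whittaker datum of $\Sp_6$.
\begin{itemize}
\item[(a)] The packet of $\varphi$ is indexed by the characters of $A$. The trivial character indexes the unique member which is generic for the fixed datum.
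\item[(b)] Conjugation by $g\in\GSp_6$ multiplies the index by the character $s\mapsto\alpha_s(\lambda(g))$.
\item[(c)] If $\varphi$ lifts to $\Spin_7(\C)$, the members of the packet have trivial central character.
\end{itemize}
\end{thm}

\subsection{\bf Exceptional theta correspondences}
If $\pi\in\Irr(G_2)$ is not a discrete series, then (ii) and (iii) of the Main Theorem prescribe a parameter for it, which we call $\phi_\pi$. The Langlands classification and the known reducibility of unitary induction give the following \cite[\S3.5]{GS1}.

\begin{prop}\label{P:nonds}
The map $\pi\mapsto\phi_\pi$ is onto the set of non-discrete parameters. Its fiber over $\phi$ has $|S_\phi|$ elements. This number is $1$ if $\phi$ is nontempered. If $\phi$ is tempered, it is $1$ or $2$, and exactly one element of the fiber is generic.
\end{prop}

Now consider the theta correspondences of $G_2$ with $\PD^\times$, $\PGL_3\rtimes\Z/2\Z$ and $\PGSp_6$. The next theorem collects what we use from \cite[\S\S1, 7, 8, 15]{GS1}.

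\begin{thm}\label{T:GS}
\begin{itemize}
\item[(a)] In either direction, the big theta lift of an irreducible representation has finite length, and has a unique irreducible quotient if it is nonzero. The correspondences preserve temperedness.

\item[(b)] The members of $\Irr^\spadesuit(G_2)$ are nongeneric discrete series. If $p\neq3$, every irreducible representation of $\PD^\times$ lifts to $G_2$.

\item[(c)] A discrete series of $G_2$ lifts to a discrete series of exactly one of the three groups. We say accordingly that it has type $\spadesuit$, $\clubsuit$ or $\diamondsuit$.

\item[(d)] Let $\tau$ be a discrete series of $\PGL_3$, with parameter $\rho$. The irreducible representations of $\PGL_3\rtimes\Z/2\Z$ above $\tau$ (two if $\tau$ is self-dual, and one otherwise) lift to discrete series $\pi$ of $G_2$, exactly one of which is generic. For these $\pi$, the lift $\theta(\pi)$ is a summand of the representation induced from $\tau$ on the Siegel parabolic. In particular $\phi^\flat_{\theta(\pi)}=\rho\oplus1\oplus\rho^\vee$.

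\item[(e)] If $\pi$ is not a discrete series, then $\phi^\flat_{\theta(\pi)}=(\phi_\pi)^\flat$.

\item[(f)] A discrete series $\pi\in\Irr^\heartsuit(G_2)$ is generic if and only if $\theta(\pi)$ is. The Steinberg representation lifts to the Steinberg representation of $\PGSp_6$, and does not lift to $\PGL_3\rtimes\Z/2\Z$.
\end{itemize}
\end{thm}

Part (e) is read off from \cite[\S15]{GS1}, where these $\theta(\pi)$ are given as explicit Langlands quotients or summands of unitarily induced representations.

\subsection{\bf Parameters of $G_2$}
Recall that $G_2(\C)$ is the stabilizer in $\Spin_7(\C)$ of a non-isotropic spinor, so that $\spin\circ\iota\circ\phi=1\oplus\phi^\flat$. Likewise $\SL_3(\C)$ is the stabilizer in $G_2(\C)$ of a non-isotropic vector of $\C^7$. We use the conjugacy theorem of Griess and Larsen (\cite[Thm.~1]{Gr}, \cite[Prop.~2.8]{La}): \emph{two homomorphisms to $G_2(\C)$ are conjugate if their $7$-dimensional representations are semisimple and isomorphic}. In particular, $\phi^\flat$ determines $\phi$.

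The following lemma is well known (cf.\ \cite[\S4]{GrS}).

\begin{lemma}\label{L:param}
Let $\phi\in\Phi(G_2)$.
\begin{itemize}
\item[(a)] If $1\subset\phi^\flat$, then $\phi=\iota'\circ\rho$ for some $\rho$, and $\phi$ is discrete if and only if $\rho$ is irreducible. In that case $S_\phi=S_3$ if $\rho$ is self-dual, and $S_\phi=\mu_3$ otherwise.
\item[(b)] If $1\not\subset\phi^\flat$, then $\phi$ is discrete if and only if $\phi^\flat$ is. In that case, with the notation of Theorem \ref{T:Sp} for $\varphi=\phi^\flat$, one has $S_\phi=\{s\in A:\alpha_s=1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The fixed space of a semisimple orthogonal representation is nondegenerate. So $\phi$ fixes a non-isotropic vector, whence $\phi=\iota'\circ\rho$ and $\phi^\flat=\rho\oplus1\oplus\rho^\vee$. A reducible $\rho$ is centralized by a nontrivial torus. If $\rho$ is irreducible, the fixed line is unique, so the centralizer of $\phi$ lies in the stabilizer $\SL_3(\C)\rtimes\Z/2\Z$ of this line. It meets $\SL_3(\C)$ in $\mu_3$. It meets the other component, which inverts $\mu_3$, exactly when $\rho\cong\rho^\vee$.

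(b) The centralizer of $\iota\circ\phi$ in $\Spin_7(\C)$ preserves the unique fixed line of $1\oplus\phi^\flat$. It is therefore $Z_{G_2(\C)}(\phi)\times\mu_2$, which gives the first claim. A lift $\tilde s\in\Spin_7(\C)$ of $s\in A$ is, up to a scalar, the Clifford product of an orthogonal basis of the $(-1)$-eigenspace of $s$. Conjugation by $\iota\phi(w)$ thus multiplies $\tilde s$ by $\alpha_s(w)$. Hence $\tilde s$ centralizes $\iota\circ\phi$ if and only if $\alpha_s=1$.
\end{proof}

\section{\bf Triality and the Spin Parameter}

\subsection{\bf Triality}
Let $V_2$ be the split quadratic space of dimension $8$. Its even Clifford algebra $C^+(V_2)$, with canonical involution $x\mapsto\bar x$, has two simple modules of dimension $8$. Let $V_1$ be either of them. By triality \cite[\S35]{KMRT}, $V_1$ carries a split quadratic form for which the adjoint of $x$ is $\bar x$, and the resulting map $\GSpin(V_2)\to\GSO(V_1)$ identifies the two adjoint groups. We obtain isogenies
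\[ f_i:\SO(V_i)\longrightarrow\PGSO_8=\GSO(V_1)/F^\times\qquad(i=1,2). \]
The character $\lambda:\PGSO_8\to F^\times/F^{\times2}$ has kernel $f_1(\SO(V_1))$. Since $x\in\GSpin(V_2)$ acts on $V_1$ with similitude $x\bar x$, the composite $\lambda\circ f_2$ is the spinor norm.

The duals of $f_1$ and $f_2$ are two of the three irreducible $8$-dimensional representations of $\Spin_8(\C)$. We call them $r_1$ and $r_2$, and the third one $r_3$. The stabilizer of a non-isotropic vector of $r_1$ is $\Spin_7(\C)$, on which $r_1=1\oplus\std$ and $r_2=\spin$.

For $\Sigma\in\Irr(\PGSO_8)$, the pullback $f_i^*\Sigma$ is a finite sum of irreducible representations which are conjugate under similitudes. We write $\phi_i(\Sigma)$ for their common L-parameter.

\begin{lemma}\label{L:triality}
Let $T\subset V_2$ be a nondegenerate subspace of dimension $3$, and let $B$ be the quaternion algebra $C^+(T)$. Then $V_1$ is the quadratic space underlying a Hermitian $B$-module of rank $2$. If $\U\subset\GU\subset\GSO(V_1)$ are the isometry and similitude groups of this module, then
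\[ f_2(\SO(T^\perp))=\GU/F^\times\quad\text{and}\quad\lambda(\GU)=F^\times. \]
Every quaternion algebra arises from some $T$.
\end{lemma}

\begin{proof}
The subalgebra $B\subset C^+(V_2)$ makes $V_1$ a free module of rank $2$, and $x\mapsto\bar x$ restricts to the conjugation of $B$. So the bilinear form of $V_1$ is the trace of a Hermitian form. The group $\Spin(T^\perp)$ commutes with $B$, and hence maps to $\U$ with finite kernel. As algebraic groups, both are connected of dimension $10$, so they have the same image in $\PGSO_8$. As $f_2$ is injective on $\SO(T^\perp)$, it gives an isomorphism of algebraic groups $\SO(T^\perp)\cong\GU/\mathbb G_m$. Hilbert's Theorem 90 gives the statement on $F$-points.

The Hermitian form can be diagonalized, so $\lambda(\GU)$ contains the group of reduced norms of $B^\times$, which is $F^\times$. Finally, every nondegenerate ternary quadratic space embeds in $V_2$.
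\end{proof}

\subsection{\bf Spin lifting}\label{SS:spin}
Let $V$ be $V_1$ or $V_2$, and let $W=X\oplus Y$ be a polarized symplectic space of dimension $6$. The Weil representation $\omega$ of $\SO(V)\times\Sp(W)$ is realized on $C_c^\infty(V\otimes Y)=C_c^\infty(V^3)$. We use the following facts; see \cite[Appendix C]{GI}, \cite[\S2]{At2} and \cite{AG}.

\begin{thm}\label{T:classical}
\begin{itemize}
\item[(a)] Let $\sigma_0\in\Irr(\Sp_6)$ be tempered, with parameter $\varphi$. Its big theta lift to $\SO(V)$ is nonzero if $1\not\subset\varphi$. Whenever it is nonzero, it is irreducible and tempered, it has parameter $1\oplus\varphi$, and it determines $\sigma_0$.
\item[(b)] A tempered $\xi\in\Irr(\SO(V))$ is a quotient of $\omega$ if and only if its parameter contains $1$. In that case it is the lift of a tempered representation of $\Sp_6$.
\end{itemize}
\end{thm}

Now take $V=V_1$. Let $t_c\in\GSp(W)$ act by $c\in F^\times$ on $X$ and trivially on $Y$. As in \cite{Ro} and \cite[\S2]{GT}, extend $\omega$ to the group
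\[ \mathcal R=\{(h,g)\in\GSO(V_1)\times\GSp(W):\lambda(h)\lambda(g)=1\} \]
by the formula
\begin{equation}\label{E:ext}
(\omega(h,t_c)f)(x)=|c|^{6}f(h^{-1}x).
\end{equation}
For tempered $\sigma\in\Irr(\PGSp_6)$, let $\vartheta(\sigma)$ be the big theta lift of $\sigma$ with respect to
\[ \omega^+=\ind_{\mathcal R}^{\GSO(V_1)\times\GSp(W)}\omega. \]
It is a representation of $\PGSO_8$. Since $\chi\boxtimes\chi$ is trivial on $\mathcal R$, one has $\vartheta(\sigma\otimes\chi)=\vartheta(\sigma)\otimes\chi$ for quadratic $\chi$.

The restriction $\sigma|_{\Sp_6}$ is multiplicity free \cite{AP}. The pullback $f_1^*\vartheta(\sigma)$ is the sum of the big theta lifts of its constituents \cite[\S2]{GT}, and these lifts are permuted transitively by $\GSO(V_1)$. By Theorem \ref{T:classical}(a), $\vartheta(\sigma)$ is therefore zero or irreducible and tempered. In the second case $\phi_1(\vartheta(\sigma))=1\oplus\phi^\flat_\sigma$, and following \cite{GS} we define
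\[ \phi^\#_\sigma=\phi_2(\vartheta(\sigma)). \]
The representation of $\GL_8$ with this parameter is $\spin_*(\sigma)$.

\subsection{\bf Two induced cases}

\begin{lemma}\label{L:levi}
Let $\sigma\in\Irr(\PGSp_6)$ be tempered, with $\vartheta(\sigma)\neq0$.
\begin{itemize}
\item[(a)] If $\sigma$ is a discrete series and $1\subset\phi^\flat_\sigma$, then $1\not\subset\phi^\#_\sigma$.
\item[(b)] If $\phi^\flat_\sigma=\rho\oplus1\oplus\rho^\vee$ with $\rho:WD_F\to\SL_3(\C)$ irreducible, then $\phi^\#_\sigma=(1\oplus\phi^\flat_\sigma)\otimes\chi$ for some quadratic $\chi$.
\end{itemize}
\end{lemma}

\begin{proof}
The representation $\vartheta(\sigma)$ is a summand of one induced from a discrete series $\delta$ of a Levi subgroup $L\subset\PGSO_8$. Put $L_i=f_i^{-1}(L)$. Then $\phi_i(\vartheta(\sigma))$ comes from the parameter of any constituent of $f_i^*\delta$, which is a discrete series of $L_i$.

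(a) Here $1\oplus\phi^\flat_\sigma$ contains $1$ twice and its other summands once, so $L_1=\GL_1\times\SO_6$. Triality permutes the three standard Levi subgroups of type $A_3$, so $L_2=\GL_4$. Hence $\phi^\#_\sigma$ is a sum of two irreducible representations of dimension $4$.

(b) Here $L$ has type $A_2$, and $L_1\cong L_2\cong\GL_3\times\GL_1$. Let $\tau$ have parameter $\rho$. After replacing $\rho$ by $\rho^\vee$ if necessary, $f_1^*\delta$ contains $\tau\boxtimes1$. This equals $f_1^*\delta_0$, where $\delta_0$ is the inflation of $\tau$ from the adjoint group $\PGL_3$ of $L$. Since $\lambda$ embeds $L/f_1(L_1)$ in $F^\times/F^{\times2}$, we get $\delta=\delta_0\otimes\chi$ with $\chi$ quadratic. The spinor norm on $L_2$ is the product of the two determinants. So $f_2^*\delta$ is $(\tau\otimes\chi)\boxtimes\chi$ or $(\tau^\vee\otimes\chi)\boxtimes\chi$, and the claim follows.
\end{proof}

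\section{\bf The Image of the Theta Correspondence}\label{S:A}

This section proves Theorem A. Let $\Omega$ be the minimal representation of the split adjoint group $E_7\supset G_2\times\PGSp_6$. Each quaternion algebra $B$ embeds in the split octonions, and we write $G_B\cong\SL_1(B)$ for its pointwise stabilizer in $G_2$. A group in a subscript denotes coinvariants.

\subsection{\bf Fourier coefficients and periods}
Let $N$ be the unipotent radical of the Siegel parabolic of $\Sp_6$ or $\PGSp_6$. Its characters $\psi_T$ are indexed by ternary quadratic forms $T$.

\begin{lemma}\label{L:fourier}
If $\sigma$ is an irreducible tempered representation of $\Sp_6$ or $\PGSp_6$, then $\sigma_{N,\psi_T}\neq0$ for some nondegenerate $T$.
\end{lemma}

\begin{proof}
Take $v\neq0$ in $\sigma$. The function $c(n)=\langle\sigma(n)v,v\rangle$ is the Fourier transform of a nonzero positive measure $\mu$ on $\widehat N$, and is bounded by a multiple of Harish-Chandra's function $\Xi$. For large $d$, the function $\Xi(n)(1+\log\|n\|)^{-d}$ is integrable on $N$ \cite[Prop.~II.4.5]{W}, while $\Xi(n)(1+\log\|n\|)^{d}$ is bounded. So $c\in L^2(N)$ and $\mu$ is absolutely continuous. The support of $\mu$ therefore contains a nondegenerate $\psi_T$. For every compact open subgroup $N_0\subset N$,
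\[ \int_{N_0}c(n)\overline{\psi_T(n)}\,dn=\mathrm{vol}(N_0)\,\mu(\psi_TN_0^\perp)>0. \]
Hence $v$ has nonzero image in $\sigma_{N,\psi_T}$.
\end{proof}

For nondegenerate $T$ one has
\begin{equation}\label{E:jacquet}
\Omega_{N,\psi_T}\cong C_c^\infty(G_B\backslash G_2),\qquad
\omega_{N,\psi_T}\cong C_c^\infty(\SO(T^\perp)\backslash\SO(V)).
\end{equation}
The first formula, in which $B$ depends on $T$, is in \cite[\S5, proof of Lemma 3.4]{GrS}. The second holds because, by Witt's theorem, the triples in $V^3$ with Gram matrix $T$ form one $\SO(V)$-orbit; we have identified $T$ with the span of such a triple.

By Frobenius reciprocity, an irreducible representation is a quotient of one of these spaces exactly when its contragredient has a nonzero functional invariant under the subgroup in question. For a unitary representation, complex conjugation allows us to omit the contragredient.

\begin{lemma}\label{L:periods}
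\begin{itemize}
\item[(a)] A tempered $\sigma\in\Irr(\PGSp_6)$ is a theta lift from $G_2$ if and only if it is a quotient of $\Omega_{G_B}$ for some $B$.
\item[(b)] The parameter of a tempered $\xi\in\Irr(\SO(V_2))$ contains $1$ if and only if $\Hom_{\SO(T^\perp)}(\xi,\C)\neq0$ for some nondegenerate $T\subset V_2$ of dimension $3$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that $\pi\boxtimes\sigma$ is a quotient of $\Omega$. By Lemma \ref{L:fourier} and \eqref{E:jacquet}, $\pi$ is a quotient of $C_c^\infty(G_B\backslash G_2)$ for some $B$. (For square-integrable $\sigma$, this step also appears in \cite[Appendix A]{GS}.) Being tempered, $\pi$ is unitary, so it has a nonzero $G_B$-invariant functional. Thus $\sigma$ is a quotient of $\Omega_{G_B}$. Conversely, such a quotient has nonzero big theta lift to $G_2$, and Theorem \ref{T:GS}(a) applies.

(b) If the parameter contains $1$, then $\xi\boxtimes\sigma_0$ is a quotient of $\omega$ for some tempered $\sigma_0$, by Theorem \ref{T:classical}(b). Lemma \ref{L:fourier} and \eqref{E:jacquet} then give the functional. Conversely, the functional makes $\xi$ a quotient of $\omega_{N,\psi_T}$, hence of $\omega$, and Theorem \ref{T:classical}(b) applies again.
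\end{proof}

\subsection{\bf Two see-saws}
Fix $T$, $B$, $\U$ and $\GU$ as in Lemma \ref{L:triality}, and let $\omega$ be the Weil representation for $V_1$. Put $\mathcal R'=\mathcal R\cap(\GU\times\GSp(W))$. Since $\lambda(\GU)=F^\times$, we have $\mathcal R'/\U=\GSp(W)$. The scalars $(z,z^{-1})$ act trivially on $\omega$, so $\omega_\U$ is a representation of $\PGSp_6$. We compare the see-saws
\[
\xymatrix@R=16pt{G_2\ar@{-}[d]\ar@{-}[dr]&D_6\ar@{-}[d]\\ G_B\ar@{-}[ur]&\PGSp_6}
\qquad\qquad
\xymatrix@R=16pt{\SO(V_1)\ar@{-}[d]\ar@{-}[dr]&D_6\ar@{-}[d]\\ \U\ar@{-}[ur]&\Sp_6}
\]
whose upper right corners have the same Lie algebra.

To be precise, let $J_B$ be the Jordan algebra of Hermitian $3\times3$ matrices over $B$. Its Koecher--Tits Lie algebra is
\[ \mathfrak m=\left\{\begin{pmatrix}a&b\\ c&-{}^t\bar a\end{pmatrix}:a\in M_3(B),\ b,c\in J_B\right\}. \]
This is the Lie algebra of the isometry group $\U(W_B)$ of the skew-Hermitian module $W_B=W\otimes B$, which is the centralizer of $\U$ in $\Sp(V_1\otimes W)$. It is also the Lie algebra of the centralizer of $G_B$ in $E_7$ \cite[\S\S1--2]{GS2}. In both cases, the $\mathfrak{sp}_6$ of the see-saw is the subalgebra attached to the symmetric matrices $J_F\subset J_B$.

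Let $M$ be the group of $F$-points of the simply connected group with Lie algebra $\mathfrak m$. It is perfect, and $\PGSp_6$ acts on it by conjugation, in the same way in the two see-saws. Let $P_B\subset M$ be the parabolic subgroup with unipotent radical $N_B\cong J_B$ and modulus character $\delta_B=|\mathrm{Nrd}\,a|^5$. Put
\[ I=\Ind_{P_B}^M\delta_B^{2/5}\qquad\text{(unnormalized induction)}. \]
This is the degenerate principal series at $s=-1$ in the normalization of \cite{We,HS,GS2}. We use three known results.

\begin{itemize}
\item[(F1)] The representation $I$ is a nonsplit extension of two irreducible representations (\cite{We}, \cite[Thm.~3.3]{HS}). So it has exactly one nonzero proper submodule, which we call $R_B$.

\item[(F2)] The representation $\Omega$ embeds in the representation of $E_7$ induced from a positive character of the Siegel parabolic. Let $\ell_1$ be evaluation at the identity. Then $v\mapsto(m\mapsto\ell_1(mv))$ induces an isomorphism $\Omega_{G_B}\cong R_B$, for $B$ split or not \cite[\S4]{GS2}.

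\item[(F3)] Let $\ell_2(f)=f(0)$ for $f\in C_c^\infty(V_1^3)$. The map sending $f$ to the function $g\mapsto\ell_2(\omega(g)f)$ on $\U(W_B)$ is injective on $\omega_\U$. This is Rallis' theorem on coinvariants (\cite{Ra}, \cite[Ch.~3, \S IV]{MVW}; see also \cite{Y}).
\end{itemize}

\begin{prop}\label{P:key}
The representations $\Omega_{G_B}$ and $\omega_\U$ of $\PGSp_6$ are isomorphic.
\end{prop}

\begin{proof}
We first show that $\omega_\U\cong R_B$ as representations of $M$. The group $P_B$ acts on $\ell_2$ by $|\mathrm{Nrd}\,a|^2=\delta_B^{2/5}$, so $\ell_2$ defines a nonzero map
\[ q:\omega_\U\longrightarrow I. \]
At a point $x\in V_1^3$, the group $N_B$ acts through the character given by the Hermitian Gram matrix of $x$. This matrix is singular, because $V_1$ has rank $2$ over $B$. So $\omega$ has no twisted coinvariants for a nondegenerate character of $N_B$. But $I$ has some, as it contains $C_c^\infty(N_B)$. Hence $q$ is not surjective, and its image is $R_B$ by (F1).

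If $B$ is a division algebra, then $M$ is transitive on the maximal isotropic subspaces of $W_B$, and (F3) says that $q$ is injective. If $B$ is split, then $\U=\Sp_4$ and $\U(W_B)=\OO_{12}$, and (F3) embeds $\omega_\U$ in $\Ind_{\SO_{12}}^{\OO_{12}}R_B$. The latter has length $2$ under $\SO_{12}$. If $q$ were not injective, $\omega_\U$ would be this whole induced representation, and so would be isomorphic to its twist by $\det$. Some $\xi\in\Irr(\OO_{12})$ and its twist $\xi\otimes\det$ would then both lift to $\Sp_4$. This is impossible, since the ranks of their first occurrences in the symplectic tower add up to $12$ \cite{SZ}. So $q$ is injective in both cases.

Together with (F2), this gives an isomorphism of irreducible $M$-modules
\[ j:\Omega_{G_B}\longrightarrow\omega_\U\quad\text{with}\quad\ell_2\circ j=\ell_1. \]
On both spaces, the action of $g\in\PGSp_6$ conjugates the action of $m\in M$ to that of $gmg^{-1}$. For $\Omega$ this is clear. For $\omega$ it holds because $M$ is perfect, so that its lifting to the metaplectic group is unique. By Schur's lemma, there is a character $\chi$ of $\PGSp_6$ with
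\[ j\circ g=\chi(g)\,g\circ j. \]
Any character of $\PGSp_6$ is quadratic and is determined by its values on the elements $t_c$. Now $t_c$ lies in the Siegel parabolic of $E_7$, so it multiplies $\ell_1$ by a positive number. By \eqref{E:ext}, it also multiplies $\ell_2$ by a positive number. Hence $\chi(t_c)>0$ for all $c$, and $\chi=1$.
\end{proof}

\subsection{\bf Proof of Theorem A}
Let $T$ and $B$ be as above. Since $\lambda(\GU)=F^\times$, the restriction of $\omega^+$ to $\GU\times\GSp(W)$ is compactly induced from the representation $\omega$ of $\mathcal R'$. All these groups are unimodular. Lemma \ref{L:triality}, Frobenius reciprocity and Proposition \ref{P:key} therefore give
\begin{align*}
\Hom_{\SO(T^\perp)}(f_2^*\vartheta(\sigma),\C)&=\Hom_{\GU}(\vartheta(\sigma),\C)\\
&\cong\Hom_{\GU\times\GSp(W)}(\omega^+,\C\boxtimes\sigma)\\
&\cong\Hom_{\PGSp_6}(\omega_\U,\sigma)\\
&\cong\Hom_{\PGSp_6}(\Omega_{G_B},\sigma).
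\end{align*}
As $T$ varies, $B$ runs over all quaternion algebras. By Lemma \ref{L:periods}(a), the last space is nonzero for some $T$ exactly when $\sigma$ is a lift from $G_2$. By Lemma \ref{L:periods}(b), the first space is nonzero for some $T$ exactly when $\vartheta(\sigma)\neq0$ and $1\subset\phi^\#_\sigma$. \qed

\section{\bf Lifting Parameters to $\Spin_7$}

This section proves Theorem B.

\subsection{\bf Global inputs}\label{SS:inputs}
Let $k$ be a totally real field and identify $\overline\Q_l$ with $\C$. We use the following results.

\begin{itemize}
\item[(G1)] A cuspidal representation of split $\SO_8$ or $\Sp_6$ over $k$ has an Arthur parameter $\boxplus_j\Psi_j[d_j]$, with $\Psi_j$ self-dual and cuspidal on general linear groups. It is compatible with Satake parameters and infinitesimal characters. If all $d_j=1$ and the $\Psi_j$ are tempered at a finite place $v$, then the L-parameter at $v$ is that of $\boxplus_j\Psi_{j,v}$ \cite{A}.

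\item[(G2)] Let $\Psi$ be a self-dual cuspidal representation of $\GL_n$ over $k$ whose infinitesimal character at each real place consists of $n$ distinct integers. Then $\Psi$ is tempered at all finite places. There is a semisimple representation $\Gal(\overline k/k)\to\GL_n(\overline\Q_l)$, de Rham above $l$ with these integers as Hodge--Tate weights, whose L-parameter at every finite place $v$ is that of $\Psi_v$ (\cite[Thm.~2.1.1]{BLGGT}, \cite{Ca1,Ca2}). The L-parameter is formed from the Frobenius-semisimplified Weil--Deligne representation.

\item[(G3)] A proper reductive subalgebra of $\mathfrak{so}_7$ containing a regular nilpotent element is a principal $\mathfrak{sl}_2$ or a conjugate of $\mathfrak g_2$, and the former lies in a conjugate of the latter. A proper reductive subalgebra of $\mathfrak{so}_8$ containing a regular nilpotent element lies in a subalgebra of type $B_3$, and so kills a nonzero vector in one of $r_1,r_2,r_3$ \cite{Dy}. Here ``reductive'' means the Lie algebra of a reductive subgroup.
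\end{itemize}

\subsection{\bf Globalization}
Let $\sigma$ be as in Theorem B. By Theorem \ref{T:classical}(a), $\Sigma=\vartheta(\sigma)$ is nonzero. It is a discrete series, because $1\oplus\phi^\flat_\sigma$ is discrete.

Choose $k$ with a place $w$ such that $k_w\cong F$, another finite place $u$, and a prime $l$ lying below neither. By Clozel's theorem on limit multiplicities \cite{Cl}, discrete series of a semisimple group at finitely many places can be realized in one cuspidal representation. So there is a cuspidal representation $\mathbf\Sigma$ of split $\PGSO_8$ over $k$ such that:
\begin{itemize}
\item $\mathbf\Sigma_w=\Sigma$, and $\mathbf\Sigma_u$ is the Steinberg representation;
\item at each real place, $\mathbf\Sigma$ is a discrete series with infinitesimal character $\nu=(16,8,4,2)$.
\end{itemize}
The eigenvalues of $r_1(\nu)$ are $\pm16,\pm8,\pm4,\pm2$. Those of $r_2(\nu)$ and $r_3(\nu)$ together are the sixteen numbers $\pm8\pm4\pm2\pm1$. In each $r_i$ they are thus nonzero integers, any two of which differ by at least $2$.

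For $i=1,2$, pull back the forms in $\mathbf\Sigma$ by $f_i$ and choose an irreducible summand of the resulting space of cusp forms on $\SO_8$. Its local components are constituents of the $f_i^*\mathbf\Sigma_v$. In its Arthur parameter all $d_j$ equal $1$, since otherwise two eigenvalues of $r_i(\nu)$ would differ by $1$. By (G1) and (G2), we obtain semisimple self-dual representations
\[ \rho_i:\Gal(\overline k/k)\longrightarrow\GL_8(\overline\Q_l)\qquad(i=1,2) \]
whose L-parameter at each finite place $v$ is $\phi_i(\mathbf\Sigma_v)$. For almost all $v$, the eigenvalues of $\rho_i(\mathrm{Frob}_v)$ are those of $r_i(s_v)$, where $s_v\in\Spin_8(\C)$ is the Satake parameter of $\mathbf\Sigma_v$.

We can already prove the last assertion of Theorem B. Extend $\chi$ to a quadratic Hecke character and twist $\mathbf\Sigma$ by it. Since $\lambda\circ f_2$ is the spinor norm, this multiplies almost every $r_2(s_v)$ by the value of the character at $\mathrm{Frob}_v$. By Chebotarev's theorem it twists $\rho_2$ by the same character. At $w$ we get $\phi_2(\Sigma\otimes\chi)=\phi_2(\Sigma)\otimes\chi$, as required.

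\subsection{\bf The Galois image}

\begin{lemma}\label{L:dense}
The image of $\rho_1$ is conjugate to a Zariski dense subgroup of $\SO_8$.
\end{lemma}

\begin{proof}
Because of the place $u$, the image contains a unipotent element with Jordan blocks of sizes $7$ and $1$. So $\rho_1$ is either irreducible and not symplectic, or a sum of self-dual irreducible representations of dimensions $7$ and $1$. In both cases it is orthogonal, and its determinant is trivial by Chebotarev's theorem.

The Zariski closure of the image is reductive, and its Lie algebra $\mathfrak h\subset\mathfrak{so}_8$ contains a regular nilpotent element. After extension of scalars, $\mathfrak h$ also contains the Hodge--Tate operator \cite{Se}, which is $\OO_8$-conjugate to $\nu$. This operator is invertible in each of $r_1,r_2,r_3$. By (G3), $\mathfrak h=\mathfrak{so}_8$.
\end{proof}

\begin{lemma}\label{L:glue}
There is a representation $\rho:\Gal(\overline k/k)\to\Spin_8(\overline\Q_l)$ with $r_i\circ\rho\cong\rho_i$ for $i=1,2$.
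\end{lemma}

\begin{proof}
Let $\Gamma\subset\SO_8\times\GL_8$ be the Zariski closure of the image of $(\rho_1,\rho_2)$. It is reductive, and it surjects onto $\SO_8$ by Lemma \ref{L:dense}. Let $\mathbb T$ be a maximal torus of $\Spin_8$. Every $(g_1,g_2)\in\Gamma$ satisfies:
\begin{equation}\label{E:eigen}
\text{for some $t\in\mathbb T$, the eigenvalues of $g_i$ are those of $r_i(t)$ for $i=1,2$.}
\end{equation}
Indeed, this holds for almost all Frobenius elements. It is a Zariski closed condition, because the map sending $t$ to the pair of characteristic polynomials is finite.

Write $\ker r_1=\{1,z\}$, so that $r_2(z)=r_3(z)=-1$. Let $K$ be the kernel of $\Gamma\to\SO_8$. If $(1,g_2)\in K$, then $g_2$ or $-g_2$ is unipotent by \eqref{E:eigen}. As $K$ is reductive, it follows that $K\subset\{(1,\pm1)\}$. So $\Gamma^\circ\to\SO_8$ is an isogeny, and there is a surjection
\[ (r_1,r):\Spin_8\longrightarrow\Gamma^\circ \]
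for some $8$-dimensional representation $r$.

Let $\epsilon$ be the diagram automorphism which fixes $r_1$ and exchanges $r_2$ and $r_3$. The eigenvalues of $r_1(t)$ determine $t\in\mathbb T$ up to the Weyl group, $\epsilon$, and multiplication by $z$. So \eqref{E:eigen} gives
\[ \tr r(t)\in\{\pm\tr r_2(t),\ \pm\tr r_3(t)\}\quad\text{for all $t\in\mathbb T$.} \]
Since $\mathbb T$ is irreducible, one of the four equalities holds identically, and taking $t=1$ shows that the sign is $+$. Hence $r\cong r_2$ or $r\cong r_3$.

In particular $r(z)=-1$. This shows that $(r_1,r)$ is injective and that $K\subset\Gamma^\circ$, so $\Gamma=\Gamma^\circ\cong\Spin_8$. The map $(\rho_1,\rho_2)$, composed with $\epsilon$ if $r\cong r_3$, is the required $\rho$.
\end{proof}

\subsection{\bf Proof of Theorem B}
Let $\tilde\phi:WD_F\to\Spin_8(\C)$ be the L-parameter of $\rho$ at $w$. Then $r_1\circ\tilde\phi=1\oplus\phi^\flat_\sigma$ and $r_2\circ\tilde\phi=\phi^\#_\sigma$. By the first equality, $\tilde\phi$ fixes a non-isotropic vector of $r_1$, and so can be conjugated into $\Spin_7(\C)$. The two equalities then become $\std\circ\tilde\phi=\phi^\flat_\sigma$ and $\spin\circ\tilde\phi=\phi^\#_\sigma$. \qed

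\section{\bf Definition of $\LL$}

\begin{prop}\label{P:def}
Let $\pi\in\Irr^\heartsuit(G_2)$ be a discrete series and put $\sigma=\theta(\pi)$. There is a unique $\phi\in\Phi(G_2)$ with $\phi^\flat=\phi^\flat_\sigma$. It is discrete and satisfies $\spin\circ\iota\circ\phi=\phi^\#_\sigma$. Moreover, $1\subset\phi^\flat$ if and only if $\pi$ has type $\clubsuit$.
\end{prop}

\begin{proof}
Uniqueness follows from the conjugacy theorem. By Theorem A, $\vartheta(\sigma)\neq0$ and $1\subset\phi^\#_\sigma$.

If $\pi$ has type $\clubsuit$, take $\phi=\iota'\circ\rho$ with $\rho$ as in Theorem \ref{T:GS}(d). It is discrete by Lemma \ref{L:param}(a). The character $\chi$ of Lemma \ref{L:levi}(b) is trivial because $1\subset\phi^\#_\sigma$. Hence $\phi^\#_\sigma=1\oplus\phi^\flat$.

If $\pi$ has type $\diamondsuit$, then $\sigma$ is a discrete series, and $1\not\subset\phi^\flat_\sigma$ by Lemma \ref{L:levi}(a). Let $\tilde\phi$ be given by Theorem B. Since $1\subset\spin\circ\tilde\phi$, it fixes a non-isotropic spinor, and so is conjugate to $\iota\circ\phi$ for some $\phi\in\Phi(G_2)$. This $\phi$ is discrete by Lemma \ref{L:param}(b).
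\end{proof}

We now define $\LL(\pi)$ to be:
\begin{itemize}
\item the parameter $\phi_\pi$ of Proposition \ref{P:nonds}, if $\pi$ is not a discrete series;
\item the composite of $\iota'$ with the L-parameter of $\theta_D(\pi)$, if $\pi$ has type $\spadesuit$;
\item the parameter of Proposition \ref{P:def}, if $\pi$ has type $\clubsuit$ or $\diamondsuit$.
\end{itemize}
The parameter is non-discrete in the first case. It is discrete, and hence bounded on $W_F$, in the other two. This gives (i), (ii) and (iii) of the Main Theorem. Property (iv) holds by construction and Theorem \ref{T:GS}(e). It determines $\LL$, because $\phi^\flat$ determines $\phi$, and this is (v). Finally, generic representations lie in $\Irr^\heartsuit(G_2)$, so (vi) is contained in Proposition \ref{P:def}.

\section{\bf Fibers of $\LL$}

We prove that every fiber is finite and nonempty and satisfies (vii). For non-discrete $\phi$ this is Proposition \ref{P:nonds}. So let $\phi$ be discrete.

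\subsection{\bf The case $1\subset\phi^\flat$}
By Lemma \ref{L:param}(a), $\phi^\flat=\rho\oplus1\oplus\rho^\vee$ with $\rho$ irreducible. By the definition of $\LL$, the fiber consists of the nonzero theta lifts of the representations of $\PGL_3\rtimes\Z/2\Z$ and of $\PD^\times$ attached to $\rho$ or $\rho^\vee$. These lifts are distinct by Theorem \ref{T:GS}(a) and (c).

By Theorem \ref{T:GS}(d), the number of members of type $\clubsuit$ is $|S_\phi/\mu_3|$, which is $1$ or $2$, and exactly one of them is generic. We label them by the characters of $S_\phi/\mu_3$, giving the trivial character to the generic one.

If $\eta\in\Irr(S_\phi)$ is nontrivial on $\mu_3$, put $\rho_\eta=\Hom_{S_\phi}(\eta,\phi^\flat)$. The map $\eta\mapsto\rho_\eta$ is a bijection from the set of such $\eta$ to the set $\{\rho,\rho^\vee\}$ of isomorphism classes. Indeed, for $S_\phi=\mu_3$ these $\eta$ are the two nontrivial characters, and for $S_\phi=S_3$ there is only the $2$-dimensional representation. We give the label $\eta$ to the theta lift of the representation of $\PD^\times$ with parameter $\rho_\eta$. By Theorem \ref{T:GS}(b), this lift is never generic, and it is nonzero if $p\neq3$. This proves (vii) for $\phi$.

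\subsection{\bf The case $1\not\subset\phi^\flat$}
Now $\phi^\flat$ is discrete by Lemma \ref{L:param}(b), and the fiber has no member of type $\spadesuit$. By (iv)(b) and Theorems A and B, $\theta$ is a bijection from $\LL^{-1}(\phi)$ to
\[ \mathcal P=\{\sigma\in\Irr(\PGSp_6):\phi^\flat_\sigma=\phi^\flat,\ 1\subset\phi^\#_\sigma\}. \]

\begin{prop}\label{P:fiber}
Above each $\GSp_6$-orbit $\mathcal O$ in the $\Sp_6$-packet of $\phi^\flat$ lies exactly one element of $\mathcal P$.
\end{prop}

\begin{proof}
The members of $\mathcal O$ have trivial central character by Theorem \ref{T:Sp}(c). The group $\Sp_6/\{\pm1\}$ is normal in $\PGSp_6$ with quotient $F^\times/F^{\times2}$. By Clifford theory, some $\sigma\in\Irr(\PGSp_6)$ lies above $\mathcal O$, and the others above $\mathcal O$ are its quadratic twists.

Let $\tilde\phi$ be attached to $\sigma$ by Theorem B. After conjugation, $\tilde\phi$ and $\iota\circ\phi$ are two lifts to $\Spin_7(\C)$ of the same map to $\SO_7(\C)$, so they differ by a quadratic character. Twisting $\sigma$ by this character and using the last part of Theorem B, we may assume that $\phi^\#_\sigma=1\oplus\phi^\flat$. Then $\sigma\in\mathcal P$.

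Suppose that $\sigma\otimes\chi\in\mathcal P$ for some $\chi\neq1$. Then $(1\oplus\phi^\flat)\otimes\chi$ contains $1$, so $\chi$ is a summand of $\phi^\flat$. Let $s\in A$ act by $1$ on this summand and by $-1$ on its orthogonal complement. Then $\alpha_s=\chi$. By Theorem \ref{T:Sp}(b), $\chi$ is trivial on the stabilizer in $\PGSp_6$ of a member of $\mathcal O$. Since $\sigma$ is induced from this stabilizer, $\sigma\otimes\chi\cong\sigma$.
\end{proof}

The characters $s\mapsto\alpha_s(c)$ of $A$, for $c\in F^\times$, form a group. Their common kernel is $S_\phi$ by Lemma \ref{L:param}(b), so they are exactly the characters of $A/S_\phi$. By Theorem \ref{T:Sp}(a) and (b), restriction of characters from $A$ to $S_\phi$ therefore identifies the set of orbits with $\Irr(S_\phi)$. We obtain bijections
\[ \LL^{-1}(\phi)\longleftrightarrow\mathcal P\longleftrightarrow\{\text{orbits }\mathcal O\}\longleftrightarrow\Irr(S_\phi). \]
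The group $\GSp_6$ is transitive on the Whittaker data of $\Sp_6$. So the composite does not depend on the datum, and $\sigma\in\mathcal P$ is generic exactly when its orbit contains the member indexed by the trivial character of $A$. By Theorem \ref{T:GS}(f), the fiber has a unique generic member, and it corresponds to the trivial character of $S_\phi$. This completes the proof of (vii) and of the surjectivity of $\LL$.

\section{\bf Global-Local Compatibility}

It remains to prove (viii). We argue as in \cite{GS}, with (G3) in place of \cite{C}.

The global theta lift of $\Pi$ to $\PGSp_6$ is nonzero because $\Pi$ is globally generic. It is cuspidal by the tower property, because the Steinberg component does not occur lower in the tower (\cite{GRS}, \cite[Appendix]{HKT}). Take an irreducible summand. Its component at a finite place $v$ is $\theta(\Pi_v)$, and its infinitesimal characters are the images under $\iota$ of those of $\Pi$ \cite{HPS,Li}.

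Restrict this summand to $\Sp_6$. As one local component is Steinberg, the Arthur parameter is a single cuspidal representation $\Psi$ of $\GL_7$ (for this consequence of \cite{A}, see \cite[\S2]{KS}). Any two weights of the $7$-dimensional representation of $G_2(\C)$ differ by a multiple of a root, so $\Psi$ satisfies the hypothesis of (G2). By (G1), (G2) and (iv)(b), the Galois representation attached to $\Psi$ has L-parameter $\LL(\Pi_v)^\flat$ at every finite place $v$. Its monodromy operator at the Steinberg place is a regular nilpotent element. So it is irreducible, and Chebotarev's theorem shows that it is isomorphic to $\rho_\Pi$.

Thus $\rho_\Pi$ is irreducible, self-dual, of odd dimension and of trivial determinant. The Zariski closure $\Gamma$ of its image is therefore a reductive subgroup of $\SO_7$, and its Lie algebra contains the monodromy operator. By Chebotarev's theorem, every element of $\Gamma$ has the eigenvalues of an element of $G_2$, so $\Gamma\neq\SO_7$. By (G3), $\Gamma^\circ$ is conjugate to $G_2$ or to the principal $\PGL_2\subset G_2$. Each of these groups has trivial centralizer in $\SO_7$ and no outer automorphism, and so is its own normalizer. Hence $\Gamma$ can be conjugated into $G_2$.

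The conjugacy theorem shows that the resulting $G_2(\overline\Q_l)$-valued representation is unique up to conjugacy. Its L-parameter $\phi_v$ at a finite place $v$ satisfies $\phi_v^\flat=\LL(\Pi_v)^\flat$, and so $\phi_v=\LL(\Pi_v)$. This finishes the proof of the Main Theorem. \qed

\end{document}
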